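\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bsb}{{\boldsymbol{b}}}
\newcommand{\bsh}{{\boldsymbol{h}}}
\newcommand{\bsx}{{\boldsymbol{x}}}
\newcommand{\bsy}{{\boldsymbol{y}}}
\newcommand{\bsxi}{{\boldsymbol{\xi}}}
\newcommand{\bseta}{{\boldsymbol{\eta}}}
\newcommand{\bsDelta}{{\boldsymbol{\Delta}}}
\newcommand{\bszero}{{\boldsymbol{0}}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\setu}{\mathfrak{u}}
\newcommand{\rd}{\mathrm{d}}
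\newcommand{\ri}{\mathrm{i}}
\newcommand{\supp}{\mathrm{supp}}

\title{A short error analysis of quasi-Monte Carlo integration for parabolic optimal control with entropic risk measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the optimal control of a heat equation whose diffusion coefficient depends affinely on countably many uniform random variables. The objective contains either the expected value or the entropic risk measure. Guth, Kaarnioja, Kuo, Schillings and Sloan bounded the error in the optimal control caused by truncating the variables and integrating with a randomly shifted lattice rule. We give a short proof of their theorem, under the same assumptions and for the same lattice rules. Both risk measures are reduced to the integration of one function. Its truncation error follows from second derivatives, and its cubature error from its Fourier coefficients. No adjoint equation, Fa\`a di Bruno formula or weighted Sobolev norm is needed. The proof also shows that, with other weights in the lattice construction, the cubature rate is essentially linear as soon as the fluctuations of the coefficient are summable.
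\end{abstract}

\section{Introduction}

A control computed for one set of model data may perform poorly when those data are uncertain. A common remedy is to minimize a risk measure of the cost. For a partial differential equation (PDE) with a random coefficient, this leads to integrals over very many variables. Quasi-Monte Carlo (QMC) rules suit the task, because they keep the optimization problem convex and admit error bounds that do not grow with the dimension (see, e.g., \cite{DKS,GKKSS21,KSS}).

This paper concerns the main theorem of Guth, Kaarnioja, Kuo, Schillings and Sloan \cite[Section~6.3]{GKKSS}, on the control of a heat equation through its source term. Suppose that the sizes $b_j$ of the fluctuations in the diffusion coefficient are nonincreasing and $p$-summable for some $0<p<1$. Let $z^*$ be the optimal control, and let $z^*_{s,n}$ be its approximation based on $s$ variables and an $n$-point lattice rule with random shift $\bsDelta$. For the expected value and for the entropic risk measure, their theorem states that
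\begin{equation}\label{eq:target}
 \sqrt{\bbE_\bsDelta\|z^*-z^*_{s,n}\|^2}\le C\big(s^{1-2/p}+\sqrt{\kappa(n)}\big),
\end{equation}
where $C$ is independent of $s$ and $n$. With $\varphi$ the Euler totient function and $\delta>0$ arbitrarily small,
\begin{equation}\label{eq:kappa}
 \kappa(n):=\begin{cases}
 \varphi(n)^{-(2-2\delta)} & \text{if } 0<p\le \frac23,\\
 \varphi(n)^{-(2/p-1)} & \text{if } \frac23<p<1.
 \end{cases}
\end{equation}

The proof in \cite{GKKSS} expresses the gradient of the objective through a ratio of integrals involving the adjoint state. It bounds the parametric derivatives of the adjoint state by induction, and those of the exponential by Fa\`a di Bruno's formula and binomial identities. The truncation rate, which goes back to Gantner \cite{Gantner}, comes from a multivariate Taylor expansion of order $\lceil 1/(1-p)\rceil$; see also \cite{GK}. The cubature error is estimated in a weighted Sobolev space whose weights are then optimized as in \cite{KSS}. The later study \cite{LSS} also works with the ratio and takes its regularity bounds for the control problem from \cite{GKKSS}. It is remarked in \cite[Section~5]{GKKSS} that holomorphy offers another route to the derivative bounds. That would shorten one of these steps and leave the others unchanged.

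We replace all four steps.
\begin{enumerate}
\item We exponentiate the whole objective, including the regularization term. The result is a strongly convex risk-neutral problem, so one integrand suffices and no ratio appears. This combines the description of entropic risk by exponential utility \cite{FS} with the usual stability argument for strongly convex problems (see, e.g., \cite{GKKSS21,Milz}).
\item The integrand is an entire function of the solution operator of the PDE, so one Cauchy estimate bounds all its derivatives. This is the holomorphy method of \cite{CDS,DLS}.
\item We remove the variables one at a time, as in Lindeberg's proof of the central limit theorem \cite{Lindeberg}. Second derivatives then give the truncation rate for every $p$.
\item We bound each term in the exact variance formula for a randomly shifted lattice rule \cite{LL}. The result is the very quantity that the lattice construction minimizes, so no norm has to be estimated and no weights have to be optimized. The view of this quantity as a model for the variance appears in \cite{LM}.
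\end{enumerate}
Beyond textbook analysis, we use only the well-posedness of the heat equation. In particular, we include a proof of the known bound for the lattice construction.

The last step also gives more than \eqref{eq:target}. For suitable weights it yields the rate $\varphi(n)^{-1+\delta}$ for all $p\le1$, so the threshold $p=\frac23$ disappears. The rate $n^{-1/p}$ is known for interlaced polynomial lattice rules \cite{DKLNS}, whose analysis likewise takes a supremum over sets of variables. We are not aware of an earlier statement of our rate for randomly shifted lattice rules with the standard construction.

Section~\ref{sec:problem} sets up the PDE. Section~\ref{sec:optimal} introduces the control problem and reduces its approximation to an integration problem. The integrand is studied in Section~\ref{sec:reg}. In Section~\ref{sec:analysis} we estimate the truncation and QMC errors and combine them in Theorem~\ref{thm:main}, which contains \eqref{eq:target}. Section~\ref{sec:conclusion} concludes.

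\section{Problem formulation}\label{sec:problem}

The setting is that of \cite{GKKSS}. Let $D\subset\bbR^d$ be a bounded Lipschitz domain and let $I:=[0,T]$. We equip $U:=[-\frac12,\frac12]^\bbN$ with the product topology, in which it is compact, and with the uniform product measure $\mu$. The diffusion coefficient is
\[
 a^\bsy(\bsx,t):=a_0(\bsx,t)+\sum_{j\ge1}y_j\,\psi_j(\bsx,t),\qquad \bsy\in U.
\]
We assume that $a_0$ and the $\psi_j$ are measurable, that $\sum_j\sup_{t\in I}\|\psi_j(\cdot,t)\|_{L^\infty(D)}$ is finite, and that $0<a_{\min}\le a^\bsy\le a_{\max}<\infty$ for all $\bsy\in U$. Given a control $z$ and a fixed $u_0\in L^2(D)$, the state $u^\bsy(z)$ solves
\begin{equation}\label{eq:heat}
 \partial_tu-\nabla\cdot(a^\bsy\nabla u)=z \ \text{ in } D\times I,\qquad u|_{\partial D}=0,\qquad u(\cdot,0)=u_0 .
\end{equation}

\subsection{Function space setting}

Let $V:=H^1_0(D)$ with norm $\|\nabla v\|_{L^2(D)}$, and let $V'$ be its dual. We write $L^2(V;I)$ for the square integrable $V$-valued functions on $I$, and put
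\[
 H:=L^2(V';I),\qquad \calX:=\{w\in L^2(V;I):\partial_tw\in H\},\qquad \calY':=H\times L^2(D).
\]
These are separable real Hilbert spaces, with $\|w\|_\calX^2:=\|w\|_{L^2(V;I)}^2+\|\partial_tw\|_H^2$. Controls belong to $H$, and gradients with respect to the control are taken in the inner product of $H$. The space $\calX$ embeds continuously into the continuous $L^2(D)$-valued functions on $I$, see \cite[Section~5.9.2]{Evans}.

\subsection{Variational formulation}

The weak form of \eqref{eq:heat} is $B^\bsy u=(z,u_0)$, where
\[
 B^\bsy:\calX\to\calY',\qquad B^\bsy w:=\big(\partial_tw-\nabla\cdot(a^\bsy\nabla w),\,w(\cdot,0)\big).
\]
By the classical well-posedness theorem, in the form of \cite[Theorem~5.1]{SS}, each $B^\bsy$ is an isomorphism and there is a constant $\beta_1>0$ with
\begin{equation}\label{eq:beta}
 \|(B^\bsy)^{-1}\|\le 1/\beta_1\qquad\text{for all }\bsy\in U.
\end{equation}
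Setting $A_jw:=(-\nabla\cdot(\psi_j\nabla w),0)$, we have
\begin{equation}\label{eq:affine}
 B^\bsy=B^\bszero+\sum_{j\ge1}y_jA_j,\qquad \|A_j\|\le\beta_1b_j,\qquad
 b_j:=\frac1{\beta_1}\sup_{t\in I}\|\psi_j(\cdot,t)\|_{L^\infty(D)}.
\end{equation}
Since $\bsb=(b_j)_{j\ge1}$ is summable, $B^\bsy$ and $(B^\bsy)^{-1}$ depend continuously on $\bsy\in U$ in operator norm.

\section{The optimal control problem}\label{sec:optimal}

Fix a target $\widehat u\in\calX$, constants $\alpha_1,\alpha_2\ge0$ and $\alpha_3>0$, and a nonempty closed convex set $\calZ\subseteq H$. Define the bounded operator
\[
 E:\calX\to W:=L^2(V;I)\times L^2(D),\qquad Ew:=\big(\sqrt{\alpha_1}\,w,\sqrt{\alpha_2}\,w(\cdot,T)\big).
\]
The tracking cost of \cite{GKKSS} and its regularized version are
\[
 \Phi^\bsy(z):=\tfrac12\big\|E\big((B^\bsy)^{-1}(z,u_0)-\widehat u\big)\big\|_W^2,\qquad
 L^\bsy(z):=\Phi^\bsy(z)+\tfrac{\alpha_3}2\|z\|_H^2 .
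\]

\subsection{The two risk measures}

Let $\nu$ be a Borel probability measure on $U$. We treat the expected value as the case $\theta=0$ of the entropic risk measure, and write
\[
 \calR_\nu(Y):=\int_UY\,\rd\nu\quad\text{if }\theta=0,\qquad
 \calR_\nu(Y):=\frac1\theta\ln\int_Ue^{\theta Y}\,\rd\nu\quad\text{if }\theta>0 .
\]
The problem is to minimize
\[
 J_\nu(z):=\calR_\nu\big(\bsy\mapsto\Phi^\bsy(z)\big)+\tfrac{\alpha_3}2\|z\|_H^2\qquad\text{over }z\in\calZ .
\]
The exact problem has $\nu=\mu$. In the discrete problem, $\nu$ is the empirical measure of the cubature points.

\subsection{Optimality conditions and stability}

\begin{lemma}\label{lem:stab}
Each $J_\nu$ has a unique minimizer $z_\nu$ in $\calZ$. For any two probability measures $\nu$ and $\nu'$,
\begin{equation}\label{eq:stab}
 \alpha_3\|z_\nu-z_{\nu'}\|_H\le\Big\|\int_Ue^{\theta L^\bsy(z_\nu)}\,\nabla L^\bsy(z_\nu)\,(\nu-\nu')(\rd\bsy)\Big\|_H .
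\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(t):=\int_0^te^{\theta r}\,\rd r$, $F^\bsy:=\chi\circ L^\bsy$ and $F_\nu:=\int_UF^\bsy\,\nu(\rd\bsy)$. Both for $\theta=0$ and for $\theta>0$ we have $F_\nu=\chi\circ J_\nu$. As $\chi$ is strictly increasing, $F_\nu$ and $J_\nu$ have the same minimizers.

The gradient $\nabla F^\bsy=e^{\theta L^\bsy}\nabla L^\bsy$ is jointly continuous in $(\bsy,z)$ and $U$ is compact, so $F_\nu$ may be differentiated under the integral. The quadratic function $L^\bsy$ is nonnegative, and its Hessian is at least $\alpha_3$ times the identity. Hence, for $v\in H$,
\[
 \langle\nabla^2F^\bsy\,v,v\rangle=e^{\theta L^\bsy}\big(\theta\langle\nabla L^\bsy,v\rangle^2+\langle\nabla^2L^\bsy\,v,v\rangle\big)\ge\alpha_3\|v\|_H^2 .
\]
Thus $F_\nu$ is continuous and $\alpha_3$-strongly convex, and it has a unique minimizer in $\calZ$.

Put $v:=z_\nu-z_{\nu'}$. The first order optimality conditions for the two problems give $\langle\nabla F_\nu(z_\nu),v\rangle\le0\le\langle\nabla F_{\nu'}(z_{\nu'}),v\rangle$. Therefore
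\[
 \alpha_3\|v\|_H^2\le\langle\nabla F_{\nu'}(z_\nu)-\nabla F_{\nu'}(z_{\nu'}),v\rangle
 \le\langle\nabla F_{\nu'}(z_\nu)-\nabla F_\nu(z_\nu),v\rangle ,
\]
and \eqref{eq:stab} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Parametric regularity of the integrand}\label{sec:reg}

We now bound the derivatives of the integrand in \eqref{eq:stab}. We write $\partial_j:=\partial/\partial y_j$.

\begin{theorem}\label{thm:reg}
Fix $z\in H$ and let $g(\bsy):=e^{\theta L^\bsy(z)}\nabla L^\bsy(z)$. Then $g$ and all its partial derivatives exist and are continuous on $U$. There is a constant $M$ such that, for all $\bsy\in U$, $k\ge1$ and indices $j_1,\dots,j_k$, not necessarily distinct,
\begin{equation}\label{eq:reg}
 \|\partial_{j_1}\cdots\partial_{j_k}g(\bsy)\|\le M\,(2k)^k\,b_{j_1}\cdots b_{j_k}.
\end{equation}
\end{theorem}

\begin{proof}
For a bounded operator $S:\calY'\to\calX$ and $v\in H$, put $R(S):=E(S(z,u_0)-\widehat u)$ and
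\[
 G_v(S):=\exp\Big(\tfrac\theta2\langle R(S),R(S)\rangle_W+\tfrac{\theta\alpha_3}2\|z\|_H^2\Big)
 \Big(\langle R(S),ES(v,0)\rangle_W+\alpha_3\langle z,v\rangle_H\Big).
\]
Then $\langle g(\bsy),v\rangle_H=G_v((B^\bsy)^{-1})$. So $g(\bsy)$ is built from $(B^\bsy)^{-1}$ by continuous polynomial maps and the exponential. Since inversion is smooth on the open set of isomorphisms, the first assertion follows from \eqref{eq:affine}.

Now complexify the Hilbert spaces, which leaves the norms of the real operators unchanged. Extend $\langle\cdot,\cdot\rangle_W$ bilinearly, without conjugation; the Cauchy--Schwarz inequality remains valid. Then $G_v$ is an entire function of $S$. If $\|S\|\le2/\beta_1$ and $\|v\|_H\le1$, then
\[
 |G_v(S)|\le M:=\exp\big(\tfrac\theta2(R_0^2+\alpha_3\|z\|_H^2)\big)\big(2R_0\|E\|/\beta_1+\alpha_3\|z\|_H\big),
\]
where $R_0:=\|E\|\,(2\|(z,u_0)\|_{\calY'}/\beta_1+\|\widehat u\|_\calX)$.

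We may assume that all $b_{j_i}>0$, since otherwise both sides of \eqref{eq:reg} vanish. On the closed polydisc $|\eta_i|\le1/(2kb_{j_i})$, $1\le i\le k$, the bounds \eqref{eq:beta} and \eqref{eq:affine} give $\|(B^\bsy)^{-1}\sum_i\eta_iA_{j_i}\|\le\frac12$. By the Neumann series,
\[
 S(\bseta):=\Big(B^\bsy+\sum_{i=1}^k\eta_iA_{j_i}\Big)^{-1}
\]
is holomorphic near this polydisc and has norm at most $2/\beta_1$ on it. Cauchy's inequality yields
\[
 |\langle\partial_{j_1}\cdots\partial_{j_k}g(\bsy),v\rangle_H|
 =\Big|\frac{\partial^k\,G_v(S(\bseta))}{\partial\eta_1\cdots\partial\eta_k}\Big|_{\bseta=\bszero}
 \le M\prod_{i=1}^k2kb_{j_i}.
\]
Taking the supremum over $\|v\|_H\le1$ completes the proof.
\end{proof}

\section{Error analysis}\label{sec:analysis}

Let $s,n\in\bbN$ and $\bbU_n:=\{1\le\xi\le n:\gcd(\xi,n)=1\}$, so that $|\bbU_n|=\varphi(n)$. Given a generating vector $\bsxi\in\bbU_n^s$ and a shift $\bsDelta$ uniformly distributed in $[0,1]^s$, the lattice points are
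\[
 \bsy^{(i)}:=\mathrm{frac}\big(i\bsxi/n+\bsDelta\big)-\big(\tfrac12,\dots,\tfrac12\big),\qquad i=1,\dots,n .
\]
Let $\mu_{s,n}$ be the empirical measure of the points $(\bsy^{(i)},\bszero)\in U$. The exact and the approximate optimal controls are $z^*:=z_\mu$ and $z^*_{s,n}:=z_{\mu_{s,n}}$. By \eqref{eq:stab}, $z^*_{s,n}$ depends continuously on the points, so it is measurable in $\bsDelta$. With $\bsy_{\le s}:=(y_1,\dots,y_s)$, write
\[
 I_\infty(g):=\int_Ug\,\rd\mu,\qquad
 I_s(g):=\int_Ug(\bsy_{\le s},\bszero)\,\mu(\rd\bsy),\qquad
 Q_{s,n}(g):=\int_Ug\,\rd\mu_{s,n}.
\]
Take for $g$ the function of Theorem~\ref{thm:reg} with $z=z^*$. It does not depend on $s$, $n$ or $\bsDelta$. Lemma~\ref{lem:stab} and the triangle inequality give
\begin{equation}\label{eq:split}
 \alpha_3\sqrt{\bbE_\bsDelta\|z^*-z^*_{s,n}\|_H^2}
 \le\|I_\infty(g)-I_s(g)\|+\sqrt{\bbE_\bsDelta\|I_s(g)-Q_{s,n}(g)\|^2}.
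\end{equation}
The next two subsections bound the two terms on the right. There, $g$ may be any continuous function from $U$ into a separable Hilbert space whose partial derivatives are continuous and satisfy \eqref{eq:reg}.

\subsection{Truncation error}

\begin{theorem}\label{thm:trunc}
If $b_1\ge b_2\ge\cdots$ and $\bsb\in\ell^p$ with $0<p\le1$, then
\[
 \|I_\infty(g)-I_s(g)\|\le\tfrac23M\sum_{j>s}b_j^2\le\tfrac23M\,\|\bsb\|_{\ell^p}^2\,s^{1-2/p}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:reg} we have $\|\partial_j^2g\|\le16Mb_j^2$. Taylor's formula in the single variable $y_j$ gives
\[
 \big\|g(\bsy_{\le j},\bszero)-g(\bsy_{\le j-1},\bszero)-y_j\,\partial_jg(\bsy_{\le j-1},\bszero)\big\|\le8Mb_j^2\,y_j^2 .
\]
The linear term integrates to zero, and $y_j^2$ has mean $\frac1{12}$. Hence $\|I_j(g)-I_{j-1}(g)\|\le\frac23Mb_j^2$. Since $I_j(g)\to I_\infty(g)$ by dominated convergence, summing over $j>s$ proves the first inequality. The second is Stechkin's estimate, which follows from $\sum_{j>s}b_j^2\le b_s^{2-p}\|\bsb\|_{\ell^p}^p$ and $s\,b_s^p\le\|\bsb\|_{\ell^p}^p$.
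\end{proof}

\subsection{Quasi-Monte Carlo error}

Below, $\setu$ ranges over the nonempty finite subsets of $\bbN$, $\{1:s\}:=\{1,\dots,s\}$, and all congruences are modulo $n$. Given weights $\gamma_\setu\ge0$, define
\[
 P_s(\bsxi):=\sum_{\substack{\bsh\in\bbZ^s\setminus\{\bszero\}\\ \bsh\cdot\bsxi\equiv0}}\gamma_{\supp(\bsh)}\prod_{j\in\supp(\bsh)}\frac1{2\pi^2h_j^2},
\]
where $\supp(\bsh):=\{j:h_j\ne0\}$. The \emph{component-by-component} (CBC) algorithm chooses, for $j=1,\dots,s$ in turn, a component $\xi_j\in\bbU_n$ that minimizes $P_j(\xi_1,\dots,\xi_j)$. This is the standard algorithm used in \cite{GKKSS}, because $P_s$ is the Fourier form of the shift-averaged squared worst case error in the unanchored Sobolev space \cite[Section~5]{DKS}. We do not need that interpretation, since $P_s$ bounds the variance directly.

\begin{theorem}\label{thm:var}
Put $\omega_\setu:=|\setu|!\prod_{j\in\setu}(8b_j)$, and suppose that $\omega_\setu^2\le K\gamma_\setu$ for all $\setu$. Then, for every generating vector $\bsxi$,
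\[
 \bbE_\bsDelta\|I_s(g)-Q_{s,n}(g)\|^2\le M^2K\,P_s(\bsxi).
\]
\end{theorem}

\begin{proof}
Let $\widehat g_\bsh$ be the Fourier coefficients of $\bsx\mapsto g(x_1-\frac12,\dots,x_s-\frac12,\bszero)$ on $[0,1]^s$. As a function of $\bsDelta$, the sum $Q_{s,n}(g)$ has the Fourier coefficients $\widehat g_\bsh\cdot\frac1n\sum_{i=1}^ne^{2\pi\ri\,i\,\bsh\cdot\bsxi/n}$. The second factor is $1$ if $\bsh\cdot\bsxi\equiv0$ and $0$ otherwise. Since $\widehat g_\bszero=I_s(g)$, Parseval's identity gives the variance formula of \cite{LL},
\begin{equation}\label{eq:parseval}
 \bbE_\bsDelta\|I_s(g)-Q_{s,n}(g)\|^2=\sum_{\bsh\ne\bszero,\ \bsh\cdot\bsxi\equiv0}\|\widehat g_\bsh\|^2 .
\end{equation}
For a $C^1$ function $f$ and an integer $h\ne0$, integration by parts gives
\[
 \int_0^1f(x)\,e^{-2\pi\ri hx}\,\rd x=\int_0^1f'(x)\,\frac{e^{-2\pi\ri hx}-1}{2\pi\ri h}\,\rd x .
\]
No periodicity of $f$ is required, as the fraction vanishes at both endpoints. Its modulus is at most $1/(\pi|h|)$. Apply this in each variable of $\setu:=\supp(\bsh)$, and use \eqref{eq:reg} with $k=|\setu|$. Because $k^k\le e^kk!$ and $2\sqrt2\,e<8$, we obtain
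\[
 \|\widehat g_\bsh\|^2\le M^2(2k)^{2k}\prod_{j\in\setu}\frac{b_j^2}{\pi^2h_j^2}
 \le M^2\omega_\setu^2\prod_{j\in\setu}\frac1{2\pi^2h_j^2}.
\]
Inserting this and $\omega_\setu^2\le K\gamma_\setu$ into \eqref{eq:parseval} proves the claim.
\end{proof}

The next lemma is the well-known CBC bound, see \cite[Section~5]{DKS}. Its proof is the usual averaging argument.

\begin{lemma}\label{lem:cbc}
Let $\lambda\in(\frac12,1]$ and $\varrho_\lambda:=2\zeta(2\lambda)/(2\pi^2)^\lambda$. A vector $\bsxi$ constructed by the CBC algorithm satisfies
\[
 P_s(\bsxi)^\lambda\le\frac1{\varphi(n)}\sum_{\setu\subseteq\{1:s\}}\gamma_\setu^\lambda\,\varrho_\lambda^{|\setu|}.
\]
\end{lemma}

\begin{proof}
Let $r\in\bbZ$ and $m:=\gcd(r,n)$. If $h\xi\equiv r$ with $\xi\in\bbU_n$, then $\gcd(h,n)=m$, and for such an $h$ the congruence has at most $m$ solutions $\xi$. Hence
\begin{equation}\label{eq:count}
 \sum_{\xi\in\bbU_n}\ \sum_{h\ne0,\ h\xi\equiv r}|h|^{-2\lambda}\le m\sum_{h\in m\bbZ\setminus\{0\}}|h|^{-2\lambda}\le2\zeta(2\lambda).
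\end{equation}
Let $\Theta_j(\xi)$ be the part of the sum $P_j(\xi_1,\dots,\xi_{j-1},\xi)$ with $h_j\ne0$. The remaining part is $P_{j-1}(\xi_1,\dots,\xi_{j-1})$, with $P_0:=0$. So $\xi_j$ minimizes $\Theta_j$, and $P_s(\bsxi)=\sum_{j\le s}\Theta_j(\xi_j)$.

We bound the minimum by the average and use $(\sum_it_i)^\lambda\le\sum_it_i^\lambda$ for $t_i\ge0$. For fixed $h_1,\dots,h_{j-1}$ we apply \eqref{eq:count} with $r=-\sum_{i<j}h_i\xi_i$, and then we sum over $h_1,\dots,h_{j-1}$. This gives
\[
 \Theta_j(\xi_j)^\lambda\le\frac1{\varphi(n)}\sum_{\xi\in\bbU_n}\Theta_j(\xi)^\lambda
 \le\frac1{\varphi(n)}\sum_{j\in\setu\subseteq\{1:j\}}\gamma_\setu^\lambda\,\varrho_\lambda^{|\setu|}.
\]
Finally, $P_s(\bsxi)^\lambda\le\sum_{j\le s}\Theta_j(\xi_j)^\lambda$.
\end{proof}

Independence of the dimension rests on the following variant of a familiar summability estimate (cf.\ \cite[Section~6]{KSS}).

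\begin{lemma}\label{lem:sum}
Let $\bsb\in\ell^p$ with $0<p\le1$. For every $c>0$, the numbers $|\setu|!\prod_{j\in\setu}(cb_j)$ are bounded and $q$-summable over $\setu$ for all $q\ge p$.
\end{lemma}

\begin{proof}
It suffices to prove $p$-summability. Put $\sigma_j:=(cb_j)^p$ and choose $m$ with $\sum_{j>m}\sigma_j\le\frac12$. Since $(k!)^p\le k!=\int_0^\infty e^{-t}t^k\,\rd t$, the sum of the $p$-th powers is at most
\[
 \int_0^\infty e^{-t}\prod_{j\ge1}(1+t\sigma_j)\,\rd t\le\int_0^\infty e^{-t/2}\prod_{j\le m}(1+t\sigma_j)\,\rd t<\infty .\qedhere
\]
\end{proof}

We apply these results to the weights
\begin{equation}\label{eq:weights}
 \gamma_\setu:=\Big((|\setu|+2)!\prod_{j\in\setu}(cb_j)\Big)^\tau,
\end{equation}
where either $0<\tau<2$ and $c>0$, or $\tau=2$ and $c=8$. The factor $(|\setu|+2)!$ is there only to match the weights of \cite{GKKSS}.

\begin{theorem}\label{thm:qmc}
Let $\bsb\in\ell^p$ with $0<p\le1$, and let $\bsxi$ be constructed by the CBC algorithm with the weights \eqref{eq:weights}. If $\lambda\in(\frac12,1]$ and $\lambda\tau\ge p$, then
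\[
 \bbE_\bsDelta\|I_s(g)-Q_{s,n}(g)\|^2\le C\,M^2\,\varphi(n)^{-1/\lambda},
\]
with $C$ depending only on $\bsb$, $c$, $\tau$ and $\lambda$.
\end{theorem}

\begin{proof}
If $\tau=2$, then Theorem~\ref{thm:var} applies with $K=1$. If $\tau<2$, then
\[
 \omega_\setu^2\le\Big(|\setu|!\prod_{j\in\setu}(c'b_j)\Big)^{2-\tau}\gamma_\setu,\qquad c':=(64\,c^{-\tau})^{1/(2-\tau)},
\]
so it applies with a finite $K$ by Lemma~\ref{lem:sum}. Next, $(k+2)!\le2\cdot3^kk!$ gives
\[
 \gamma_\setu^\lambda\,\varrho_\lambda^{|\setu|}\le2^{\lambda\tau}\Big(|\setu|!\prod_{j\in\setu}(c''b_j)\Big)^{\lambda\tau},\qquad c'':=3c\,\varrho_\lambda^{1/(\lambda\tau)}.
\]
This is summable over all $\setu$ by Lemma~\ref{lem:sum}. Lemma~\ref{lem:cbc} now bounds $P_s(\bsxi)$ by a multiple of $\varphi(n)^{-1/\lambda}$ that does not depend on $s$ or $n$.
\end{proof}

\subsection{Combined error bound}

\begin{theorem}\label{thm:main}
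Let $\alpha_1,\alpha_2\ge0$ and $\alpha_3>0$, and let the risk measure be the expected value or the entropic risk measure with any $\theta>0$. Assume that $b_1\ge b_2\ge\cdots$ and $\bsb\in\ell^p$ with $0<p\le1$. Let the lattice rule be constructed by the CBC algorithm with the weights \eqref{eq:weights}. If $\lambda\in(\frac12,1]$ and $\lambda\tau\ge p$, then for all $s,n\in\bbN$
\begin{equation}\label{eq:main}
 \sqrt{\bbE_\bsDelta\|z^*-z^*_{s,n}\|_{L^2(V';I)}^2}\le C\big(s^{1-2/p}+\varphi(n)^{-1/(2\lambda)}\big),
\end{equation}
where $C$ is independent of $s$ and $n$. Two cases are of particular interest.
\begin{enumerate}
\item[\rm(a)] Let $p<1$ and $\delta\in(0,\frac12]$. Take $\lambda=1/(2-2\delta)$ if $p\le\frac23$, and $\lambda=p/(2-p)$ otherwise. With $\tau=2/(1+\lambda)$ and $c=e/\sqrt{\varrho_\lambda}$, the weights \eqref{eq:weights} are those of {\rm\cite[Section~6.2]{GKKSS}}, and \eqref{eq:main} is the bound \eqref{eq:target}--\eqref{eq:kappa}.
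\item[\rm(b)] With $\tau=2$ and $c=8$, the right-hand side of \eqref{eq:main} becomes
\[
 C_\delta\big(s^{1-2/p}+\varphi(n)^{-1+\delta}\big)
\]
for every $p\le1$ and every $\delta\in(0,\frac12]$. The lattice rule does not depend on $p$ or $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:reg}, we may insert Theorems~\ref{thm:trunc} and~\ref{thm:qmc} into \eqref{eq:split}. This gives \eqref{eq:main}. In case (a), the condition $\lambda\tau\ge p$ reads $\lambda\ge p/(2-p)$. It holds with equality if $p>\frac23$, and it follows from $\lambda>\frac12$ if $p\le\frac23$. In both cases $\varphi(n)^{-1/\lambda}=\kappa(n)$. In case (b), take $\lambda=1/(2-2\delta)$, so that $\lambda\tau>1\ge p$.
\end{proof}

For $\delta>\frac12$ the bound \eqref{eq:target} is weaker than for $\delta=\frac12$, so (a) is the full theorem of \cite{GKKSS}.

\begin{remark}
The worst case argument in {\rm\cite{GKKSS}} pays a factor of the form $\sum_\setu\omega_\setu^2/\gamma_\setu$, whereas Theorem~\ref{thm:var} pays only $\sup_\setu\omega_\setu^2/\gamma_\setu$. The reason is that different frequencies are orthogonal under the random shift. Balancing the former factor against the sum in Lemma~\ref{lem:cbc} is what produces the threshold $p=\frac23$.
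\end{remark}

\begin{remark}
The state, the adjoint state $q^\bsy$, and the functions $e^{\theta\Phi^\bsy}$ and $e^{\theta\Phi^\bsy}q^\bsy$ are estimated separately in {\rm\cite[Sections~6.1--6.2]{GKKSS}}. They also satisfy \eqref{eq:reg}. To see this, replace $G_v(S)$ in the proof of Theorem~\ref{thm:reg} by $\langle S(z,u_0),v\rangle_\calX$ with $v\in\calX$, by $\langle R(S),ESv\rangle_W$ with $v\in\calY'$, by $\exp(\frac\theta2\langle R(S),R(S)\rangle_W)$, or by the product of the last two. Theorems~\ref{thm:trunc} and~\ref{thm:qmc} therefore cover these four integrands as well. Our use of Parseval's identity is limited to Hilbert spaces, so we do not recover the auxiliary cubature theorem of {\rm\cite{GKKSS}} for general Banach spaces. The control problem does not require it.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

For both risk measures, the error in the optimal control is bounded by the integration error of one function, whose derivatives are controlled by one Cauchy estimate. Its pure second derivatives give the truncation rate, and its mixed first derivatives give the QMC rate. This proves the theorem of \cite{GKKSS} for the original lattice rules. With the weights of Theorem~\ref{thm:main}(b), the same proof gives an essentially linear QMC rate for every summable sequence $\bsb$.

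\end{document}
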